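\documentclass[11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Herm}{{}^2\!A_{2n-1}(r)}

\begin{document}

\title{On $Q$-antipodal association schemes with distance-regular fibres:
classification and nonexistence results}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the $Q$-antipodal association schemes with sufficiently many
classes whose fibres are distance-regular graphs. Such a scheme has exactly two
fibres, and it is a bipartite distance-regular graph, the bipartite double of a
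Hermitian dual polar graph, or the scheme of a hemisystem in such a graph.
Nine classes suffice when the base $q$ of the fibres is real. As a consequence,
the conjecture of Bannai and Ito on primitive schemes implies that $Q$-antipodal
schemes with three or more fibres have a bounded number of classes.
\end{abstract}

\section{Introduction}

Association schemes that are $Q$-polynomial come in great variety when the
number of classes is small, as the tables of Gavrilyuk, Vidali and
Williford~\cite{GVW} show. With many classes they are believed to be very
rigid. For primitive schemes this belief was made precise by Bannai and
Ito~\cite[p.~312]{BI}.

\begin{conjecture}\label{conj}
Among primitive association schemes with sufficiently many classes, the
$P$-polynomial and the $Q$-polynomial properties are equivalent.
\end{conjecture}

Even a proof of this conjecture would leave open how the imprimitive schemes
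are assembled from primitive ones. By a theorem of Suzuki~\cite{Suz}, an
imprimitive $Q$-polynomial scheme with more than six classes is a polygon,
$Q$-bipartite or $Q$-antipodal. A $Q$-bipartite scheme is a double cover of its
quotient. A $Q$-antipodal scheme consists of $w$ smaller schemes, its
{\em fibres}, which are linked to each other, and here $w$ can be large.
Examples with $w\ge3$ include linked systems of symmetric designs, real mutually
unbiased bases and the triality schemes of Higman~\cite{H}. Their general theory
was developed in~\cite{MMW,DMM}.

In this paper we solve the assembly problem for $Q$-antipodal schemes whose
fibres are $P$-polynomial, as Conjecture~\ref{conj} predicts for primitive
fibres. We prove in Theorem~\ref{thm:main} that such a scheme with sufficiently
many classes has $w=2$, and that it is itself $P$-polynomial unless it arises
from a Hermitian dual polar graph $\Herm$, either by doubling the graph or by
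cutting it along a hemisystem. The fibres are not assumed to be known graphs or
to have classical parameters, and no group is involved. If their base $q$ is
real, the theorem holds from nine classes on. Thus triality has no analogue for
distance-regular graphs of large diameter. We do not prove
Conjecture~\ref{conj}, and we do not decide whether the hemisystem case occurs.

The dual problem, that of finding the antipodal covers of a given
distance-regular graph, was studied for the classical graphs by van Bon and
Brouwer~\cite{vBB} and for $Q$-polynomial graphs by Terwilliger~\cite{T93}.
On the $Q$-polynomial side, Caughman~\cite{C04} determined the parameters when
the whole scheme is assumed to be $P$-polynomial. Van Dam, Martin and
Muzychuk~\cite{DMM} bounded $w$ in terms of other parameters and analysed the
schemes with three and four classes. We know of no earlier classification
that assumes nothing about the relations between the fibres.

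Our starting point is a cubic polynomial which vanishes on one fibre, and
therefore on all of them. The same polynomial, and Bannai's observation that one
should average its square, were used by Lansdown, Martin, Munemasa, Suda and
Tanaka~\cite{LMMST} to bound the strength of spherical designs. We combine it
with the equations for triple intersection numbers that come from vanishing
Krein parameters. These are the main tool of~\cite{GVW}, and we use them in the
form of Terwilliger's balanced set condition~\cite{T87}. This describes the link
between two fibres by one real parameter. Two moment inequalities of opposite
signs then fix that parameter.

Section~\ref{sec:prelim} collects the results we rely on.
In Section~\ref{sec:param} we compute the parameters of a scheme with two
distance-regular fibres. The classification is proved in
Section~\ref{sec:class}, and Section~\ref{sec:fibres} relates it to
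Conjecture~\ref{conj}.

\section{Preliminaries}\label{sec:prelim}

All association schemes are symmetric. We refer to~\cite{BI,BCN} for the basic
definitions.

\subsection{Association schemes}

Consider a $D$-class scheme on $X$ with a $Q$-polynomial ordering
$E_0,\ldots,E_D$, eigenspaces $V_l$ and multiplicities $m_l$. Put $m=m_1$.
We identify the vertices with unit vectors in $\mathbb{R}^m$ having Gram matrix
$|X|E_1/m$. The inner product $\ip xy$ depends only on the relation containing
$(x,y)$. It is called the {\em cosine} of that relation, and the $D+1$ cosines
are distinct. There are polynomials $\varphi_l$ of degree $l$, with positive
leading coefficients and $\varphi_l(1)=1$, such that
\[
E_l(x,y)=\frac{m_l}{|X|}\varphi_l(\ip xy)\qquad(0\le l\le D).
\]
They are orthogonal for the distribution of the cosines. A polynomial of degree
$l$ on $\mathbb{R}^m$ restricts to a function in $V_0+\cdots+V_l$.

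The adjacency matrix $M$ of a relation with valency $N$ and cosine $c$ has
eigenvalue $N\varphi_l(c)$ on $V_l$. It also acts on functions $p$ on the set of
cosines, by
\begin{equation}\label{eq:act}
(Mp)(s)=\sum_{y}M(x,y)\,p(\ip yz),\qquad\text{where }\ip xz=s.
\end{equation}
Here $\varphi_l$ is an eigenfunction with eigenvalue $N\varphi_l(c)$. Hence $M$
preserves the polynomials of degree at most $l$, and it multiplies their
coefficient of $s^l$ by that eigenvalue.

\subsection{$Q$-antipodal schemes}

The scheme is {\em $Q$-antipodal} if $X$ has a partition into $w\ge2$ fibres such
that $V_0+V_D$ is the space of functions constant on each fibre. We call a
relation, and its cosine, {\em inner} if it occurs inside the fibres and
{\em outer} otherwise. Put $n=\lfloor D/2\rfloor$. We need the following facts
from~\cite{MMW,DMM}.
\begin{enumerate}
\item[(Q1)] In decreasing order, the cosines are alternately inner and outer.
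\item[(Q2)] Each fibre carries a $Q$-polynomial scheme with $n$ classes, with
the same unit vectors and with the polynomials $\varphi_0,\ldots,\varphi_n$.
Its parameters do not depend on the fibre.
\item[(Q3)] The union of any two fibres carries a $Q$-antipodal scheme with $D$
classes and the same unit vectors.
\item[(Q4)] If $w=2$, then the eigenvalues of a relation on $V_l$ and $V_{D-l}$
are equal if the relation is inner, and opposite if it is outer.
\end{enumerate}

\begin{lemma}\label{lem:transfer}
A polynomial on $\mathbb{R}^m$ of degree less than $D$ has the same sum over
every fibre. If $D\ge7$, then a polynomial of degree at most $3$ that vanishes
on one fibre vanishes on $X$.
\end{lemma}

\begin{proof}
The difference of the characteristic functions of two fibres lies in $V_D$,
which gives the first claim. For the second, apply the first to the square of
the polynomial.
\end{proof}

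\subsection{Distance-regular graphs}

Let $\Gamma$ be a $Q$-polynomial distance-regular graph of diameter $n\ge3$ and
valency $k$. Let $k=\theta_0,\ldots,\theta_n$ be its eigenvalues in the
$Q$-polynomial ordering, and let $u_i$ be the cosine at distance $i$. The number
$\varphi_l(u_i)$ is a polynomial of degree exactly $i$ in $\theta_l$. By
Leonard's theorem~\cite{L}, \cite[\S8.1]{BCN}, there is a real number $\beta$
such that both $(\theta_i)$ and $(u_i)$ satisfy
\begin{equation}\label{eq:rec}
x_{i+3}-(\beta+1)x_{i+2}+(\beta+1)x_{i+1}-x_i=0 .
\end{equation}
Consequently there are constants $\gamma$ and $\varrho$ with
$u_{i-1}+u_{i+1}=\beta u_i+\gamma$ and $\Pi(u_i,u_{i+1})=0$, where
\[
\Pi(s,t)=s^2-\beta st+t^2-\gamma(s+t)-\varrho .
\]
The {\em base} $q$ is defined by $\beta=q+q^{-1}$ and $|q|\ge1$. It is real
precisely when $|\beta|\ge2$. This holds, for example, for the ordering attached
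to classical parameters.

We shall use a standard property of Sturm sequences. Take a tridiagonal matrix
with positive off-diagonal entries and constant row sums. An eigenvector for its
second largest eigenvalue is strictly monotone, and an eigenvector for its
smallest eigenvalue alternates in sign.

The vertices of the {\em Hermitian dual polar graph} $\Herm$ are the maximal
totally isotropic subspaces of a nondegenerate Hermitian space of dimension $2n$
over $\mathbb{F}_{r^2}$, see~\cite[\S9.4]{BCN}. Its maximal cliques have $r+1$
vertices. The decreasing ordering of its eigenvalues is $Q$-polynomial, with
cosines that are an affine function of $r^{-2i}$. The last eigenspace in that
ordering consists of the functions with sum zero on every maximal clique.
A {\em hemisystem} is a set containing half of every maximal clique.

\begin{theorem}[Dickie~\cite{Di}, see also~\cite{DKT}]\label{thm:dickie}
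Suppose that $n\ge4$, $k\ge3$, and that the Krein parameters of $\Gamma$ satisfy
$a_0^*=\cdots=a_{n-1}^*=0\ne a_n^*$. Then either $\Gamma$ is the halved or the
folded $(2n+1)$-cube, its unit vectors form a bipartite half of the
$(2n+1)$-cube, and $\beta=\pm2$; or $\Gamma=\Herm$ and $u_i=(-r)^{-i}$.
\end{theorem}

Recall also that if all $a_l^*$ vanish, then the set of cosines is symmetric
about $0$.

\subsection{Triple intersection numbers}

For $z\in X$, let $\Delta_z$ be the diagonal matrix with entries $\ip xz$
$(x\in X)$. The Krein parameter $q_{1l}^j$ vanishes for $|l-j|>1$. The
resulting equations for triple intersection numbers
(\cite[Theorem~2.3.2]{BCN}, \cite[Theorem~2.1]{GVW}) can be written as
\begin{equation}\label{eq:triple}
E_l\Delta_zE_j=0\qquad(|l-j|>1).
\end{equation}

\section{Parameters of schemes with distance-regular fibres}\label{sec:param}

\subsection{The base of the fibres}

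We first dispose of nonreal bases. The next statement was conjectured by Bannai
and Ito, and Caughman~\cite{C02} proved it for bipartite graphs. We include a
proof of the general case, since we need it.

\begin{proposition}\label{prop:real}
There is an absolute constant $n_0$ such that every $Q$-polynomial
distance-regular graph with $k\ge3$ and diameter $n\ge n_0$ has $|\beta|\ge2$.
\end{proposition}

\begin{proof}
Suppose that $\beta=2\cos\omega$ with $0<\omega<\pi$, and that $n\ge34$. The
eigenvalues are then integers~\cite[pp.~354--360]{BI}, so $\beta$ is rational.
Let $H$ be its denominator. If $\beta\in\{0,\pm1\}$, then $(\theta_l)$ has period
at most $6$, so $H\ge2$. The differences $\delta_l=\theta_l-\theta_{l+1}$ are
nonzero integers with $\delta_{l-1}+\delta_{l+1}=\beta\delta_l$. By induction,
$H^j$ divides $\delta_l$ for $j\le l\le n-1-j$. Therefore
\begin{equation}\label{eq:klarge}
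2k\ge H^{\lfloor(n-1)/2\rfloor}.
\end{equation}

All implied constants below are absolute. For $1\le j\le4$, the number
$2-2\cos j\omega$ is a nonzero rational with denominator dividing $H^j$, so it
is at least $H^{-4}$. Write $u_i=a+b\cos(\tau_0+i\omega)$ with $b>0$. Since
$u_0=1$ and some $u_i$ is negative, we have $b\ge1/2$. Now
\[
u_i-u_{i+1}=2b\sin(\omega/2)\sin(\tau_0+i\omega+\omega/2),
\]
so one of any two consecutive differences has absolute value at least
$H^{-O(1)}$. The triangle inequality gives $1-u_2\le4(1-u_1)$, and hence
$1-u_1\ge H^{-O(1)}$.

By~\eqref{eq:act}, there is a polynomial $G$ of degree at most $2$ such that,
for $\ip xz=s$ and any real $t$,
\[
\sum_{y\sim x}(\ip yz-s)(\ip yz-t)=G(s)+k(1-u_1)st .
\]
Substituting $s=a+b\cos\tau$ and $t=a+b\cos(\tau+\omega)$ on the right gives a
trigonometric polynomial $\Phi(\tau)$ of degree at most $2$. We have
$\Phi(\tau_0)=0$, and for $1\le i\le4$,
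\[
|\Phi(\tau_0+i\omega)|=c_i\,|u_{i-1}-u_i|\,|u_{i-1}-u_{i+1}|\le4c_4 .
\]
These five points of the circle are at mutual distances at least $H^{-2}$, so
Lagrange interpolation yields $|\Phi|\le H^{O(1)}c_4$ everywhere. On the other
hand,
\[
\Phi(-\tau)-\Phi(\tau)=2k(1-u_1)\,b\,(a+b\cos\tau)\sin\tau\sin\omega ,
\]
and $|a+b\cos\tau|\ge1/4$ for $\tau=\pi/3$ or for $\tau=2\pi/3$. Thus
$c_4\ge kH^{-O(1)}$.

Let $k_i$ be the valencies of the distance graphs and $v$ their sum. We have
$c_i\ge c_4$ for $i\ge4$ and $b_i\ge c_4$ for $i\le n-4$. Moving two steps from
the largest $k_i$ in a suitable direction, we find three consecutive indices
with $k_i\ge H^{-O(1)}v/(n+1)$. One of them has $|u_i|\ge H^{-O(1)}$. Since
$\sum_ik_iu_i^2=v/m$, we obtain $m\le(n+1)H^{O(1)}$. Finally, the neighbours of a
vertex form a spherical set with at most two distances, so $k\le m(m+3)/2$. For
large $n$ this contradicts~\eqref{eq:klarge}.
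\end{proof}

\subsection{The outer relations}

For the rest of Section~\ref{sec:param}, we consider a $Q$-antipodal scheme with
$D\ge9$, $m>2$ and two fibres $F$ and $F'$. We assume that an inner relation,
with adjacency matrix $A$, is a distance-regular graph $\Gamma$ of diameter $n$
on each fibre, and that $|\beta|\ge2$. As $m>2$, its valency $k$ is at least $3$.
We write $\theta_l$ for the eigenvalue of $A$ on $V_l$ $(0\le l\le D)$, and we
put $n'=D-1-n$.

\begin{lemma}\label{lem:path}
The outer cosines can be ordered as $f_0,\ldots,f_{n'}$ so that
$\Pi(f_i,f_{i+1})=0$ and $f_{i-1}+f_{i+1}=\beta f_i+\gamma$, and so that the
adjacency matrices $B_i$ of the corresponding relations have the following
property: $AB_i$ is a linear combination of $B_{i-1},B_i,B_{i+1}$ in which
$B_{i-1}$ and $B_{i+1}$, when defined, have positive coefficients.
\end{lemma}

\begin{proof}
Let $x,y\in F$ be adjacent. The cubic polynomial
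\begin{equation}\label{eq:cubic}
\zeta\longmapsto(\ip y\zeta-\ip x\zeta)\,\Pi(\ip x\zeta,\ip y\zeta)
\end{equation}
vanishes on $F$, and hence on $F'$ by Lemma~\ref{lem:transfer}. Join two distinct
outer cosines if they occur as $\ip xz$ and $\ip yz$ with $x,y\in F$ adjacent and
$z\in F'$. The resulting graph is connected because $\Gamma$ is. The neighbours
of $s$ in it are roots of $\Pi(s,\cdot)$, so there are at most two of them, and
if there are two, their sum is $\beta s+\gamma$. The graph is not a cycle, since
for $|\beta|\ge2$ a periodic solution of this recurrence has period at most $2$.
It is therefore a path.
\end{proof}

In particular, $B_i=p_i(A)B_0$ for a polynomial $p_i$ of degree $i$.

\begin{lemma}\label{lem:theta}
The whole sequence $\theta_0,\ldots,\theta_D$ satisfies~\eqref{eq:rec}. Up to an
affine transformation, $\theta_l$ equals $q^{-l}+q^{l-D}$ if $\beta\ne\pm2$,
equals $(l-D/2)^2$ if $\beta=2$, and equals $(-1)^l(l-D/2)$ if $\beta=-2$. In the
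last case $D$ is odd.
\end{lemma}

\begin{proof}
Let $0\le j\le D-3$. Multiply~\eqref{eq:cubic} by $\ip y\zeta^j$ and sum over the
neighbours $y$ of $x$. By~\eqref{eq:act}, for $\zeta\in X$ the result is a
polynomial of degree at most $j+3$ in $s=\ip x\zeta$, in which $s^{j+3}$ has
coefficient
\[
\theta_{j+3}-(\beta+1)\theta_{j+2}+(\beta+1)\theta_{j+1}-\theta_j .
\]
This polynomial vanishes at all $D+1$ cosines, so it is zero. It remains to solve
\eqref{eq:rec}, using $\theta_{D-l}=\theta_l$ from (Q4) and the fact that
$\theta_0,\ldots,\theta_n$ are distinct.
\end{proof}

\begin{lemma}\label{lem:cases}
After reversing $f_0,\ldots,f_{n'}$ if necessary, one of the following holds.
\begin{description}
\item[Case 1.] $\beta\ge2$ and $u_0>f_0>u_1>f_1>u_2>\cdots$.
\item[Case 2.] $\beta\le-2$, $D$ is odd, and $f_0<u_1<u_3<\cdots<u_4<u_2<u_0$.
\item[Case 3.] $\beta<-2$, $D$ is even, and $u_1<u_3<\cdots<u_4<u_2<f_0<u_0$.
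\end{description}
\end{lemma}

\begin{proof}
In the action~\eqref{eq:act}, $A$ is tridiagonal with row sums $k$ both on the
inner and on the outer cosines. It has eigenvectors $(\varphi_l(u_i))_i$ for
$l\le n$ and $(\varphi_l(f_i))_i$ for $l\le n'$, with eigenvalues $\theta_l$.

If $\beta\ge2$, then $\theta_0>\theta_1>\cdots>\theta_n$ by
Lemma~\ref{lem:theta}. Both $(u_i)$ and $(f_i)$ are then monotone, and (Q1) gives
Case~1.

Let $\beta\le-2$. By Lemma~\ref{lem:theta}, $\theta_1$ is the smallest eigenvalue
and $\theta_2$ is the second largest. So $(u_i)$ and $(f_i)$ alternate in sign,
while $(\varphi_2(u_i))$ and, after a possible reversal, $(\varphi_2(f_i))$ are
strictly decreasing. As $\varphi_2$ is a convex quadratic, every term of $(u_i)$
or $(f_i)$ is larger than all later terms or smaller than all of them. Hence
$u_1<u_3<\cdots<u_2<u_0$, and $(f_i)$ satisfies either the same inequalities or
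the opposite ones.

Put $\alpha=\gamma/(2-\beta)$ and write $\bar s=s-\alpha$. Then
\begin{equation}\label{eq:centre}
\Pi(s,t)=\bar s^2-\beta\bar s\bar t+\bar t^2-\varrho'
\end{equation}
for a constant $\varrho'$, and the roots $t$ of $\Pi(s,\cdot)$ are given by
$2\bar t=\beta\bar s\pm\sqrt{(\beta^2-4)\bar s^2+4\varrho'}$. If $s$ is smaller
than both roots, then $\beta\bar s>2\bar s$, so $\bar s<0$. In this range the
larger root is a strictly decreasing function of $s$. Likewise, if $s$ is larger
than both roots, then $\bar s>0$, and there the smaller root is strictly
decreasing.

Suppose that $f_0$ is the largest outer cosine. The larger roots at $f_1$ and
$u_1$ are $f_0<u_0$, so $f_1>u_1$. The smallest cosine is thus inner, and (Q1)
and Lemma~\ref{lem:theta} give Case~3. Suppose instead that $f_0$ is the smallest
outer cosine. Then $f_1$ is the largest one, and $f_1>u_2$ by (Q1). Comparing the
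smaller roots at $f_1$ and $u_2$ gives $f_0<u_1$. The smallest cosine is thus
outer, and we are in Case~2.
\end{proof}

From now on we write $B=B_0$, we let $N$ be its valency, and we put
\[
g_l=\varphi_l(f_0),\qquad \eta=\frac{f_0-u_1}{1-f_1}.
\]
Thus $B$ has eigenvalues $Ng_l$. We have $0<\eta<1$ in Case~1 and $\eta<0$ in
Case~2. By Lemma~\ref{lem:transfer}, $\varphi_0,\ldots,\varphi_{n'}$ are
orthogonal for the distribution of the outer cosines, so their zeros lie strictly
between the extreme outer cosines. Since $f_0$ is extreme,
$g_0,\ldots,g_{n'}$ are nonzero, and in Case~3 they are positive.

\begin{lemma}\label{lem:g}
Let $T_l=\theta_l-\theta_n$. Let $e=0$ if $D$ is odd and $e=T_{n-1}$ if $D$ is
even. Then
\begin{equation}\label{eq:g}
g_{l+1}\bigl(T_l+\eta(T_{l+1}-e)\bigr)=g_l\bigl(T_{l+1}+\eta(T_l-e)\bigr)
\qquad(0\le l<n).
\end{equation}
\end{lemma}

\begin{proof}
Choose $K=\sum_lK_lE_l$ with
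$K_l-K_{l+1}=N(\theta_lg_{l+1}-g_l\theta_{l+1})$ for $0\le l<D$.
By~\eqref{eq:triple},
\[
A\Delta_zB-B\Delta_zA=K\Delta_z-\Delta_zK .
\]
The $(z,y)$-entry of this identity reads
$(u_1-f_0)(AB)(z,y)=(\ip yz-1)K(z,y)$. Now $AB$ is a combination of $B_0$ and
$B_1$, so $K=\eta AB+\eta'B+\eta''I$ for some $\eta'$ and $\eta''$. Comparing
eigenvalues, we get
\[
g_{l+1}(\theta_l+\eta\theta_{l+1}+\eta')=g_l(\theta_{l+1}+\eta\theta_l+\eta')
\qquad(0\le l<D).
\]
We find $\eta'$ from (Q4). If $D$ is odd, then $\theta_{n+1}=\theta_n$ and
$g_{n+1}=-g_n\ne0$, so $\eta'=-(1+\eta)\theta_n$. If $D$ is even, then
$g_n=0\ne g_{n-1}$, so $\eta'=-\theta_n-\eta\theta_{n-1}$.
\end{proof}

\begin{lemma}\label{lem:lambda}
Suppose that $\beta\ne\pm2$. Then $\lambda=(q+\eta)/(1+\eta q)$ is finite, and
with $Z=q^{n-l}$ we have, for $0\le l<n$,
\begin{equation}\label{eq:ratio}
\frac{g_{l+1}}{g_l}=\frac{Z-\lambda}{\lambda Z-1}\quad(D\text{ odd}),\qquad
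\frac{g_{l+1}}{g_l}=\frac{(Z-q)(Z-\lambda)}{(Z-1)(\lambda Z-q)}
\quad(D\text{ even}).
\end{equation}
Moreover, $1<\lambda<q$ in Case~1, $q<\lambda<1/q$ in Case~2, and
$1<\lambda<q^2$ in Case~3.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:theta}, $T_l$ is proportional to $(Z-1)(qZ-1)/Z$ for odd $D$,
and to $(Z-1)^2/Z$ for even $D$. If $1+\eta q\ne0$, substitution turns
\eqref{eq:g} into \eqref{eq:ratio} with the denominators cleared. In Cases~1
and~2, the range of $\eta$ gives $1+\eta q>0$ and the stated range of $\lambda$,
and then no denominator vanishes.

Consider Case~3, where $q<-1$ and $g_0,\ldots,g_{n-1}>0$. If $1+\eta q=0$, then
\eqref{eq:g} becomes $g_{l+1}Z(Z-1)=-g_l(Z-q)$, which fails for $Z=q^2$. So
$\lambda$ is finite. The numbers $Z-\lambda$ and $\lambda Z-q$ cannot both
vanish, as $Z^2\ne q$. Their product is therefore positive for $Z=q^2$ and for
$Z=q^3$. The first condition gives $q^{-1}<\lambda<q^2$, and the second then gives
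$\lambda>q^{-2}$. Finally,
\[
0<1-g_1=\frac{(\lambda-1)(q^{2n}-q)}{(q^n-1)(\lambda q^n-q)} .
\]
The denominator is positive, so $\lambda>1$.
\end{proof}

\begin{remark}
Orthogonal polynomials on two interlacing grids of this kind are known as
para-Racah and $q$-para-Racah polynomials, see~\cite{LVZ}. For them $\lambda$
varies continuously. The restrictions that follow come from the positivity of the
intersection numbers.
\end{remark}

\subsection{Moment inequalities}

For $z\in F'$, let $C(z)=\{x\in F\mid\ip xz=f_0\}$. For $1\le j\le n$, put
\[
\psi_j(t)=\prod_{s=0}^{j-1}(t-u_s),\qquad
\rho_j=\frac1{N^2}\sum_{x,y\in C(z)}\frac{\psi_j(\ip xy)}{\psi_j(f_0)} .
\]
The number $\psi_j(u_i)$ is zero for $i<j$. By Lemma~\ref{lem:cases}, it is
nonzero and of constant sign for $i\ge j$. Therefore
\begin{equation}\label{eq:width}
\rho_j=0\iff\text{any two vertices of $C(z)$ are at distance less than $j$ in
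$\Gamma$.}
\end{equation}
Reading off the signs from Lemma~\ref{lem:cases}, we obtain
\begin{equation}\label{eq:signs}
\rho_2\le0\le\rho_3\ \text{ in Case 1},\quad
\rho_3\le0\le\rho_1\ \text{ in Case 2},\quad
\rho_3\le0\le\rho_5\ \text{ in Case 3}.
\end{equation}
It turns out that $\rho_j$ depends only on $D$, $\beta$ and $\eta$.

\begin{proposition}\label{prop:rho}
If $\beta\ne\pm2$, then
\begin{equation}\label{eq:rho}
\rho_j=\Omega_j\prod_{s=1}^{j-1}\frac{\lambda^2-q^s}{\lambda-q^s},
\end{equation}
where
\[
\Omega_j=(1+\lambda)\prod_{s=0}^{j-1}\frac{q^{n-s}-1}{\lambda q^{n-s}-1}
\quad(D\text{ odd}),\qquad
\Omega_j=\frac{W_j}{(q^n-1)^2}\prod_{s=0}^{j-1}
\frac{q^{n-s}-1}{\lambda q^{n-1-s}-1}\quad(D\text{ even}),
\]
and $W_j=(\lambda+1)(q^{2n-j}+1)-2(q^n+\lambda q^{n-j})$. If $\beta=\pm2$, then
$\rho_j$ is the limit of \eqref{eq:rho} as $q\to\pm1$ with $\eta$ fixed.
\end{proposition}

\begin{proof}
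For $l\le n$, expand $\varphi_l$ in the basis $\psi_0=1,\psi_1,\ldots,\psi_n$.
The coefficient of $\psi_j$ is the divided difference of $\varphi_l$ at
$u_0,\ldots,u_j$. It is a polynomial of degree exactly $j$ in $\theta_l$, and it
vanishes for $l<j$. So there are constants $\kappa_j\ne0$ with
\[
\varphi_l(t)=\sum_{j=0}^n\kappa_j\,\psi_j(t)\prod_{s=0}^{j-1}(\theta_l-\theta_s).
\]
At $t=f_0$ the left side is $g_l$. Its average over $t=\ip xy$ with
$x,y\in C(z)$ is $g_l^2$, by the $(z,z)$-entry of $BE_lB=N^2g_l^2E_l$. Regarding
$g$ and $g^2$ as functions of $\theta_l$, we conclude that $\rho_j$ is a quotient
of divided differences,
\begin{equation}\label{eq:quot}
\rho_j=\frac{[\theta_0,\ldots,\theta_j]\,g^2}{[\theta_0,\ldots,\theta_j]\,g},
\end{equation}
whose denominator $\kappa_j\psi_j(f_0)$ is nonzero.

Let $\beta\ne\pm2$, and fix a square root of $q$. The quotient \eqref{eq:quot} is
invariant under affine transformations of the $\theta_l$, so we may take
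$\theta_l=q^{D/2-l}+q^{l-D/2}$. Write $Y=q^{(D-1)/2-l}$, and define $G=G^{a,b}$ by
\[
G_0=1,\qquad G_{l+1}=\frac{(Y-a)(Y-b)}{(aY-1)(bY-1)}\,G_l .
\]
We claim that
\begin{equation}\label{eq:dd}
[\theta_l,\ldots,\theta_{l+j}]\,G=G_l\prod_{s=0}^{j-1}
\frac{q^{1/2}Y(abq^{-s}-1)}{(q^{s+1}-1)(aYq^{-s}-1)(bYq^{-s}-1)} .
\end{equation}
Indeed, replacing $l$ by $l+1$ multiplies the right side by
\[
\frac{q^{-j}(Y-a)(Y-b)}{(aYq^{-j}-1)(bYq^{-j}-1)}
=1+\frac{(abq^{-j}-1)(1-Y^2q^{-j})}{(aYq^{-j}-1)(bYq^{-j}-1)},
\]
while $\theta_{l+j+1}-\theta_l=(q^{j+1}-1)(1-Y^2q^{-j})/(q^{1/2}Y)$. So
\eqref{eq:dd} follows by induction on $j$. In the applications below no
denominator vanishes, by Lemma~\ref{lem:lambda}.

If $D$ is odd, then $g=G^{\lambda,1}$ and $g^2=G^{\lambda,\lambda}$ by
\eqref{eq:ratio}, and \eqref{eq:dd} gives \eqref{eq:rho}. If $D$ is even, put
$\nu=\lambda q^{-1/2}$ and $G=G^{\nu,\nu}$. Then
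\[
g=G^{\nu,q^{1/2}},\qquad
g_l^2=\frac{q^n}{(q^n-1)^2}(\theta_l-\theta_n)G_l .
\]
By the Leibniz rule and \eqref{eq:dd}, with $Z=q^{n-j}$,
\begin{align*}
[\theta_0,\ldots,\theta_j]\bigl((\theta-\theta_n)G\bigr)
&=[\theta_0,\ldots,\theta_{j-1}]G+(\theta_j-\theta_n)[\theta_0,\ldots,\theta_j]G\\
&=\Bigl(1+\frac{(\lambda^2-q^j)(Z-1)^2}{(q^j-1)(\lambda Z-1)^2}\Bigr)
[\theta_0,\ldots,\theta_{j-1}]G\\
&=\frac{(\lambda-1)W_j}{(q^j-1)(\lambda Z-1)^2}\,[\theta_0,\ldots,\theta_{j-1}]G .
\end{align*}
Substituting this and \eqref{eq:dd} into \eqref{eq:quot} gives \eqref{eq:rho}
again.

Finally, $T_l/T_{n-1}$ is a polynomial in $\beta$, determined by \eqref{eq:rec}
and the symmetry $T_{D-l}=T_l$. Hence \eqref{eq:g} and \eqref{eq:quot} express
$\rho_j$ as a rational function of $\beta$ and $\eta$, which the above calculation
identifies with \eqref{eq:rho}. For $\beta=2$ and $0<\eta<1$, the coefficient of
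$g_{l+1}$ in \eqref{eq:g} is positive. For $\beta=-2$ and $\eta<0$ it is nonzero,
since $T_l\ne0$ and $T_lT_{l+1}\le0$. So this rational function is continuous at
the parameters of the scheme, which proves the last claim.
\end{proof}

Each pair of inequalities in \eqref{eq:signs} now forces an equality.

\begin{proposition}\label{prop:rigid}
In Case~1, the sets $C(z)$ are cliques of $\Gamma$. In Case~2, $f_0=-1$. In
Case~3, $\eta=-2/\beta$, and any two vertices of $C(z)$ are at distance at most
$2$.
\end{proposition}

\begin{proof}
{\bf Case 1.} Let $\beta>2$, so that $1<\lambda<q$. With $Z=q^{n-j}$ we have
\[
W_j=2(q^n-1)(Z-1)+(\lambda-1)\bigl((q^j-1)Z^2+(Z-1)^2\bigr)>0 .
\]
Hence $\Omega_j>0$ for both parities of $D$, and $\rho_3=c\rho_2$ with
\[
c=\frac{\Omega_3}{\Omega_2}\cdot\frac{q^2-\lambda^2}{q^2-\lambda}>0 .
\]
As $q\to1$, we have $(\lambda-1)/(q-1)\to\kappa=(1-\eta)/(1+\eta)\in(0,1)$ and
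$W_j/(q-1)^2\to2n(n-j)+\kappa j$. So each $\Omega_j$ has a positive limit, and the
second factor of $c$ tends to $(2-2\kappa)/(2-\kappa)>0$. Thus $\rho_3$ is a
positive multiple of $\rho_2$ for $\beta=2$ as well. By \eqref{eq:signs} we get
$\rho_2=0$, and \eqref{eq:width} applies.

\medskip
{\bf Case 2.} Let $\beta<-2$, so that $q<\lambda<1/q<0$. Then $\rho_3=c\rho_1$ with
\[
c=\frac{(\lambda^2-q)(\lambda+q)}{\lambda-q^2}\cdot
\frac{q^{n-1}-1}{\lambda q^{n-1}-1}\cdot\frac{q^{n-2}-1}{\lambda q^{n-2}-1}.
\]
The first factor is positive and the other two are negative, so $c>0$. As
$q\to-1$, we have $(\lambda+1)/(q+1)\to\kappa=(1+\eta)/(1-\eta)\in(-1,1)$. Then
$c\to2y/(y'+\kappa)>0$, where $y$ is the even and $y'$ the odd member of
$\{n-1,n-2\}$. In either situation \eqref{eq:signs} gives $\rho_1=0$. But
$\rho_1=1+f_0$ by \eqref{eq:quot}.

\medskip
{\bf Case 3.} Put $r=-q$, so that $1<\lambda<r^2$. Here $n\ge5$. For
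$j\in\{3,5\}$ we have
\[
W_j=-(\lambda+1)(r^{2n-j}-1)-2(-1)^n(r^n-\lambda r^{n-j})<0,
\]
because $0<r^n-\lambda r^{n-j}<r^n-1\le r^{2n-j}-1$. Every factor
$(q^{n-s}-1)/(\lambda q^{n-1-s}-1)$ is negative, so $\Omega_3$ and $\Omega_5$ are
positive. The factors with $s=1,3,4$ in \eqref{eq:rho} are positive too. Hence
$\rho_3$ and $\rho_5$ are both positive multiples of
$(\lambda^2-q^2)/(\lambda-q^2)$, and \eqref{eq:signs} forces them to vanish. So
$\lambda=-q$, which means that $\eta=-2/\beta$, and \eqref{eq:width} applies with
$j=3$.
\end{proof}

\section{Classification and nonexistence results}\label{sec:class}

The {\em bipartite double} of a scheme on $F$ is its direct product with the
scheme on two points. Given a hemisystem of $\Herm$, we can also split each
distance relation according to whether or not the hemisystem separates the two
vertices. We call the result the {\em hemisystem scheme}. Let
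$D_0=\max\{9,2n_0\}$, with $n_0$ as in Proposition~\ref{prop:real}.

\begin{theorem}\label{thm:main}
Consider a $Q$-antipodal association scheme with $D$ classes and $m_1>2$ whose
fibres are $P$-polynomial. Suppose that $D\ge D_0$, or that $D\ge9$ and the fibres
have a real base. Then there are exactly two fibres, and one of the following
holds.
\begin{enumerate}
\item[\rm(i)] The scheme is that of a bipartite distance-regular graph, and the
fibres are its two halves.
\item[\rm(ii)] $D=2n+1$, and the scheme is the bipartite double of the scheme of
$\Herm$ for a prime power $r$.
\item[\rm(iii)] $D=2n$, and the scheme is a hemisystem scheme of $\Herm$ for an
odd prime power $r$. The fibres are the hemisystem and its complement.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:real}, we may assume that $|\beta|\ge2$. By (Q3),
Section~\ref{sec:param} applies to the union of any two fibres $F$ and $F'$. In
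each case we first identify the scheme on $F\cup F'$, and then exclude a third
fibre $F''$. Note that, by (Q3), every outer cosine occurs between a given vertex
and any fibre not containing it.

\medskip
{\bf Case 1.} The sets $C(z)$ are cliques, so $B^2=NI+\mu A$. Here $\mu>0$, since
otherwise $f_0^2=g_1^2=1$. Hence the distance-$i$ matrix of $\Gamma$ is a
polynomial of degree $2i$ in $B$, and $B_i=p_i(A)B$ is a polynomial of degree
$2i+1$ in $B$. The scheme on $F\cup F'$ is therefore $P$-polynomial with respect
to the bipartite graph $B$, with cosines $u_0,f_0,u_1,f_1,\ldots$.

Let $\Pi'$ be the quadratic polynomial given by Leonard's theorem for this
bipartite graph, and let $x\in F$ and $z\in F'$ be adjacent in it. Then
$\Pi'(\ip x\zeta,\ip z\zeta)=0$ for all $\zeta\in F$, and hence for all
$\zeta\in X$ by Lemma~\ref{lem:transfer}. Choose $\zeta\in F''$ with
$\ip x\zeta=f_0$. The roots of $\Pi'(f_0,\cdot)$ are $u_0$ and $u_1$, whereas
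$\ip z\zeta$ is outer. So $F''$ does not exist, and (i) holds.

\medskip
{\bf Case 2.} Since $f_0=-1$, every fibre other than $F$ equals $-F$. So $w=2$,
and the scheme is the bipartite double of the scheme on $F$. By
Lemma~\ref{lem:transfer}, every odd polynomial of degree at most $2n-1$ has sum
zero over $F$. The Krein parameters of $\Gamma$ thus satisfy $a_l^*=0$ for $l<n$.
Also $a_n^*\ne0$, as $-1$ is not an inner cosine. By Theorem~\ref{thm:dickie},
either $X=F\cup-F$ is the $(2n+1)$-cube and (i) holds, or (ii) holds.

\medskip
{\bf Case 3.} We use the notation $\bar s=s-\alpha$ of \eqref{eq:centre}, and
recall from the proof of Lemma~\ref{lem:cases} that
$\bar u_1<0<\bar u_2<\bar u_0$. The equation $\eta=-2/\beta$ says that
$(\bar f_0,\bar f_1)$ lies on the line
\[
\beta(\bar s-\bar u_1)=2(\bar t-\bar u_0).
\]
Since $\beta^2\ne4$, this line meets the conic $\Pi=0$ in at most two points.
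These points are $(\bar u_1,\bar u_0)$ and $(-\bar u_1,-\bar u_2)$. As
$f_0\ne u_1$, the second one is $(\bar f_0,\bar f_1)$, and the recurrence gives
\begin{equation}\label{eq:reflect}
\bar f_i=-\bar u_{i+1}\qquad(0\le i<n).
\end{equation}

Let $\Sigma$ be the graph on $F\cup F'$ with adjacency matrix $S=A+B$. Put
$\partial(x,y)=i$ if $\ip xy$ is $u_i$ or $f_{i-1}$. We claim that $\partial$ is
the distance in $\Sigma$. By Lemma~\ref{lem:path}, for $y\in F$ and $z\in F'$ the
distance in $\Gamma$ from $y$ to $C(z)$ is $\partial(y,z)-1$. Any two vertices of
$C(z)$ are at distance at most $2$, so $|\partial(y,x)-\partial(y,z)|\le1$ for
all $x\in C(z)$. The same holds with the fibres exchanged. Thus
$\partial(y,\cdot)$ changes by at most $1$ along any edge of $\Sigma$. It also
decreases along some edge at every vertex other than $y$, which proves the claim.

Next we show that $\Sigma$ is distance-regular. On the set of cosines, let
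$\varepsilon$ be the function equal to $1$ on the inner and $-1$ on the outer
ones, and let $\sigma(s)=\varepsilon(s)\bar s$. By \eqref{eq:reflect}, $\sigma$
takes the value $\bar u_i$ at distance $i$ in $\Sigma$. In the action
\eqref{eq:act}, $A$ commutes and $B$ anticommutes with multiplication by
$\varepsilon$, and neither raises degrees. Hence there are constants with
\begin{equation}\label{eq:S}
S\sigma=a\sigma+a'\varepsilon,\qquad
S(\sigma^2)=b\sigma^2+b'\varepsilon\sigma+b'' .
\end{equation}
Let $\partial(x,y)=i$ and let $\xi$ be real. By \eqref{eq:S}, the sum
\[
\sum_{x'}S(x,x')\bigl(\sigma(\ip{x'}y)-\bar u_i\bigr)
\bigl(\sigma(\ip{x'}y)-\xi\bigr)
\]
depends on $\varepsilon=\varepsilon(\ip xy)$ only through the term
$\varepsilon\,\ell(\bar u_i,\xi)$, where $\ell(s,\xi)=b's-a'(s+\xi)$. For $i=1$
and $\xi=\bar u_2$, only $x'=y$ contributes to the sum. For $i=n$ and
$\xi=\bar u_{n-1}$, the sum is zero. Both signs $\varepsilon$ occur at these
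distances, so
\[
\ell(\bar u_1,\bar u_2)=\ell(\bar u_n,\bar u_{n-1})=0 .
\]
Writing $\bar u_i=hq^{-i}+h'q^i$, we find
\[
\bar u_1\bar u_{n-1}-\bar u_2\bar u_n=(1-q^{-2})q^{-n}(h^2-h'^2q^{2n+2}).
\]
If this vanished, then $\bar u_n=\pm\bar u_1$, so $u_n$ would equal $u_1$ or
$f_0$. Hence $\ell=0$, that is, $a'=b'=0$. Now \eqref{eq:S} and the valency
determine how many neighbours of $x$ lie at distances $i-1$, $i$ and $i+1$ from
$y$, independently of $\varepsilon$. So $\Sigma$ is distance-regular of
diameter~$n$.

The values $\sigma$ and $\sigma'$ at the two ends of an edge satisfy
\begin{equation}\label{eq:edge}
(\sigma'-\sigma)(\sigma'^2-\beta\sigma\sigma'+\sigma^2-\varrho')=0 .
\end{equation}
Together with \eqref{eq:S}, this shows by induction that $S(\sigma^j)$ is a
polynomial in $\sigma$ of degree at most $j$ with the parity of $j$. So for each
$l\le n$ there is an eigenfunction of $S$ which is a polynomial in $\sigma$ of
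degree $l$ with the parity of $l$. In other words, $\Sigma$ is $Q$-polynomial with
cosines $\bar u_i/\bar u_0$, and $a_l^*=0$ for $l<n$. Moreover $a_n^*\ne0$,
because $-\bar u_1=\bar f_0$ is not among the $\bar u_i$. Since $\beta<-2$,
Theorem~\ref{thm:dickie} gives $\Sigma=\Herm$ and
$\bar u_i=\bar u_0(-r)^{-i}$.

Let $\chi$ be $1$ on $F$ and $-1$ on $F'$. We have
$(\ip xy-\alpha)^2=\bar u_0^2\,r^{-2\partial(x,y)}$. By Lemma~\ref{lem:transfer},
$\chi$ is annihilated by every matrix whose entries are given by a polynomial of
degree at most $n-1$ in $r^{-2\partial(x,y)}$. So $\chi$ lies in the eigenspace of
the smallest eigenvalue of $\Sigma$, and it has sum zero on every maximal clique.
Hence $F$ is a hemisystem and $r$ is odd.

Finally, take $x\in F$ and $z\in F'$ with $\ip xz=f_0$. Equation \eqref{eq:edge}
holds with $\sigma=\alpha-\ip z\zeta$ and $\sigma'=\ip x\zeta-\alpha$ for all
$\zeta\in F$, and hence for all $\zeta\in X$ by Lemma~\ref{lem:transfer}. Choose
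$\zeta\in F''$ with $\ip z\zeta=f_0$. Then $\sigma=\bar u_1$, which forces
$\ip x\zeta\in\{u_0,u_1,u_2\}$, although $\ip x\zeta$ is outer. So $F''$ does not
exist, and (iii) holds.
\end{proof}

\begin{remark}
By Caughman~\cite{C04}, for $D\ge12$ a graph in {\rm(i)} is the $D$-cube or the
folded $2D$-cube, or it has $c_i=(t^i-1)/(t-1)$ for an integer $t\ge2$. The
schemes in {\rm(ii)} exist for every $n$ and $r$, and they are known to be
$Q$-polynomial but not $P$-polynomial~\cite{BI,MMW}. Vanhove~\cite{V} showed that
a hemisystem induces a distance-regular graph. For $n=2$, hemisystems give
$Q$-antipodal schemes with four classes~\cite{DMM}. We know of no example with
$n\ge3$.
\end{remark}

\section{The number of fibres}\label{sec:fibres}

The fibres of a $Q$-antipodal scheme need not be primitive, so
Conjecture~\ref{conj} does not always apply to them. This is easily overcome
with the precise form of Suzuki's theorem~\cite{Suz}. If $D>6$ and $m>2$, then a
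nontrivial system of imprimitivity of a $Q$-polynomial scheme consists either of
the fibres of a $Q$-antipodal scheme, or of the pairs $\{x,-x\}$ of a
$Q$-bipartite scheme.

\begin{corollary}
Suppose that every primitive $Q$-polynomial scheme with sufficiently many classes
is $P$-polynomial. Then the following hold for all sufficiently large $D$.
\begin{enumerate}
\item[\rm(a)] Every $Q$-antipodal scheme with $D$ classes and $m_1>2$ has exactly
two fibres.
\item[\rm(b)] If, in addition, $D$ is odd or the scheme is not $Q$-bipartite, then
it is one of the schemes of Theorem~\ref{thm:main}.
\end{enumerate}
\end{corollary}

\begin{proof}
If the fibres are primitive, then Theorem~\ref{thm:main} applies. Otherwise $X$
has a system of imprimitivity that properly refines the fibres. By Suzuki's
theorem, the scheme is then $Q$-bipartite and $-1$ is an inner cosine, so $D$ is
even by (Q1). This proves (b).

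In the remaining situation, the quotient by the pairs $\{x,-x\}$ is
$Q$-polynomial with $D/2$ classes and idempotents corresponding to
$E_0,E_2,\ldots,E_D$. It is therefore $Q$-antipodal with $w$ fibres. The matrices
$xx^\top$ $(x\in X)$ span a space of dimension $1+m_2$. This dimension exceeds $m$,
because $X$ spans $\mathbb{R}^m$ and lies on more than $m$ lines. So the first
multiplicity $m_2$ of the quotient is greater than $2$. The fibres of the quotient
are primitive, since $X$ has no third nontrivial system of imprimitivity.
Theorem~\ref{thm:main}, applied to the quotient, gives $w=2$.
\end{proof}

We have not tried to compute $D_0$, which enters only through
Proposition~\ref{prop:real}. Some lower bound on $D$ is necessary, since the
triality schemes have four classes and three strongly regular fibres.
Lemma~\ref{lem:transfer} suggests where the true threshold may lie.

\begin{question}
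Does every $Q$-antipodal scheme with $D\ge7$ classes and $P$-polynomial fibres
have exactly two fibres?
\end{question}

\begin{thebibliography}{99}

\bibitem{BI} E.~Bannai and T.~Ito.
{\em Algebraic Combinatorics I: Association Schemes}.
Benjamin/Cummings, 1984.

\bibitem{vBB} J.~T.~M. van Bon and A.~E. Brouwer.
The distance-regular antipodal covers of classical distance-regular graphs.
In {\em Combinatorics (Eger, 1987)}, Colloq. Math. Soc. J\'anos Bolyai 52,
141--166, 1988.

\bibitem{BCN} A.~E. Brouwer, A.~M. Cohen, and A.~Neumaier.
{\em Distance-Regular Graphs}. Springer, 1989.

\bibitem{C02} J.~S. Caughman IV.
The parameters of bipartite $Q$-polynomial distance-regular graphs.
{\em J. Algebraic Combin.}, 15:223--229, 2002.

\bibitem{C04} J.~S. Caughman IV.
Bipartite $Q$-polynomial distance-regular graphs.
{\em Graphs Combin.}, 20:47--57, 2004.

\bibitem{DKT} E.~R. van Dam, J.~H. Koolen, and H.~Tanaka.
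Distance-regular graphs. {\em Electron. J. Combin.}, Dynamic Survey DS22, 2016.

\bibitem{DMM} E.~R. van Dam, W.~J. Martin, and M.~Muzychuk.
Uniformity in association schemes and coherent configurations: cometric
$Q$-antipodal schemes and linked systems.
{\em J. Combin. Theory Ser. A}, 120:1401--1439, 2013.

\bibitem{Di} G.~A. Dickie.
{\em $Q$-polynomial structures for association schemes and distance-regular
graphs}. PhD thesis, University of Wisconsin, 1995.

\bibitem{GVW} A.~L. Gavrilyuk, J.~Vidali, and J.~S. Williford.
On few-class $Q$-polynomial association schemes: feasible parameters and
nonexistence results. arXiv:1908.10081, 2019.

\bibitem{H} D.~G. Higman.
Rank 5 association schemes and triality.
{\em Linear Algebra Appl.}, 226--228:197--222, 1995.

\bibitem{LMMST} J.~Lansdown, W.~J. Martin, A.~Munemasa, S.~Suda, and H.~Tanaka.
On the spherical design properties of a $P$- and $Q$-polynomial association
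scheme. arXiv:2608.27082, 2026.

\bibitem{LVZ} J.-M. Lemay, L.~Vinet, and A.~Zhedanov.
A $q$-generalization of the para-Racah polynomials.
{\em J. Math. Anal. Appl.}, 462:323--336, 2018.

\bibitem{L} D.~A. Leonard.
Orthogonal polynomials, duality and association schemes.
{\em SIAM J. Math. Anal.}, 13:656--663, 1982.

\bibitem{MMW} W.~J. Martin, M.~Muzychuk, and J.~Williford.
Imprimitive cometric association schemes: constructions and analysis.
{\em J. Algebraic Combin.}, 25:399--415, 2007.

\bibitem{Suz} H.~Suzuki.
Imprimitive $Q$-polynomial association schemes.
{\em J. Algebraic Combin.}, 7:165--180, 1998.

\bibitem{T87} P.~Terwilliger.
A characterization of $P$- and $Q$-polynomial association schemes.
{\em J. Combin. Theory Ser. A}, 45:8--26, 1987.

\bibitem{T93} P.~Terwilliger.
$P$- and $Q$-polynomial association schemes and their antipodal $P$-polynomial
covers. {\em European J. Combin.}, 14:355--358, 1993.

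\bibitem{V} F.~Vanhove.
A Higman inequality for regular near polygons.
{\em J. Algebraic Combin.}, 34:357--373, 2011.

\end{thebibliography}

\end{document}
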